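# Fast Relative Entropy Coding without a Shared Proposal

Claude

*Autonomous unpublished manuscript*

## Abstract

Relative entropy coding (REC) transmits a sample from a target $Q$ at a cost governed by its divergence from a proposal $P$. Existing fast algorithms need the encoder to know $P$, which fails when the decoder has side information or runs a different model. For $n$-bit samples in this setting, the known protocols either take exponential time or spend about $\sqrt{n\,D_{\mathrm{KL}}[Q\|P]}$ bits. We introduce Poisson Cascade Coding (PCC), in which the encoder sees only the next-bit probabilities of $Q$ and the decoder only those of $P$. For every fixed $\eta>0$ and arbitrary $Q$ and $P$, PCC draws an exact sample from $Q$ and delivers it, with high probability, using $(1+\eta)D_{\mathrm{KL}}[Q\|P]+\mathcal O(\log^3 n)$ expected bits in quasi-polynomial time. It assumes no independence or unimodality and has no overhead per dimension. The codelength includes a small amount of feedback, which we prove is necessary: without it, comparable runtimes force a message of $n/4$ bits even when the divergence is polylogarithmic. As consequences, we obtain quasi-polynomial-time versions of one-shot coding with decoder side information and of the Braverman–Rao compression theorem.

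## 1 Introduction and motivation

Many generative models describe a high-dimensional distribution through a sequence of easily evaluated conditionals. It is natural to ask whether these conditionals also suffice to *communicate* a sample quickly and at the optimal rate.

**Relative entropy coding.** With shared randomness, a sample from $Q$ can be sent in about $D_{\mathrm{KL}}[Q\|P]$ bits (Harsha et al., 2007; Li and El Gamal, 2018). Flamich, Markou and Hernández-Lobato (2023) made this fast for one-dimensional problems with a unimodal density ratio. Applying their method coordinate by coordinate incurs an overhead in every dimension, and they ask for fast multivariate algorithms that avoid it.

**When the proposal is not shared.** Their algorithm, like other fast REC algorithms, evaluates both $Q$ and $P$ at the encoder. Often this is impossible. The decoder may condition on data that the encoder has not seen, its model may be private, or the two devices may compute slightly different probabilities. We study the multivariate problem in this harder form, where neither party knows both distributions.

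**Short codes with slow algorithms.** Braverman and Rao (2011) showed that ignorance of $P$ costs little communication. Their protocol runs rejection sampling over the whole sample space, so it takes time exponential in $n$.

**Fast algorithms with long codes.** The efficient alternative couples the two models one bit at a time and repairs every disagreement (Barak et al., 2010). It pays for a sum of total variation distances. If all conditionals are near $1/2$ and the models differ by $n^{-1/2}$ at every step, the divergence is $\mathcal O(1)$, yet there are $\Theta(\sqrt n)$ repairs.

| Protocol | Expected bits, with $D=D_{\mathrm{KL}}[Q\Vert P]$ | Runtime |
|---|---|---|
| Braverman and Rao (2011) | $D+\mathcal O(\sqrt D+\log n)$ | $2^{\mathcal O(n)}$ |
| Barak et al. (2010) | $\mathcal O((\sqrt{nD}+1)\log n)$ | $\mathrm{poly}(n)$ |
| This paper | $(1+\eta)D+\mathcal O(\log^3 n)$ | $2^{\mathcal O(\log^6 n)}$ |

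*Table 1: REC without a shared proposal, for fixed $\eta$ and error probability $1/\mathrm{poly}(n)$.*

**Our contributions.**

- We construct a hierarchical sampler that is exact and never looks at $P$. It reduces each model to short weighted lists at all scales, while inflating the divergence between the models by a factor of only $1+\eta$.
- We give a transmission protocol on these lists that wastes only a small fraction of its bits. To our knowledge, it is the first subexponential-time protocol for this problem whose cost is within a polylogarithmic factor of $D+1$. Its leading constant is arbitrarily close to the optimal value $1$.
- We prove that feedback is necessary for such a runtime.
- We derive consequences for coding with side information and for compressing multi-round protocols.

## 2 Background and related work

**Problem definition.** Logarithms are base 2. A *model* $R$ on $\{0,1\}^n$ is an oracle that returns the next-bit distribution $R(\cdot\mid u)$ for any prefix $u$. Larger finite alphabets are handled by writing symbols in binary.

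**Definition 1 (REC without a shared proposal).** An encoder has a model $Q$, a decoder has a model $P$, and both can read shared randomness. They exchange bits, after which the encoder holds $Y$ and the decoder holds $\hat Y$. For every $Q$ and $P$ we require $Y\sim Q$ and $\mathbb P(\hat Y\neq Y)\le\delta$. The *codelength* is the number of bits sent in both directions.

In runtime bounds, an oracle call, a read of an indexed shared random variable, and an operation on real numbers (including powers and logarithms) each take one step.

**REC with a shared proposal.** The achievable one-shot rates are now known sharply (Hill et al., 2026; Li, 2026). Fast algorithms use space partitioning (Flamich et al., 2022, 2023; He et al., 2024) or polar codes (Sriramu et al., 2024; Özyılkan et al., 2026; Rowan et al., 2026). See Flamich and Gündüz (2026) for a survey.

**REC with decoder side information.** The Poisson matching lemma (Li and Anantharam, 2021) and its importance sampling version (Phan et al., 2024) allow the decoder to use its own distribution, but search over exponentially many points. Polar codes handle memoryless sources whose joint statistics are known in advance (Korada and Urbanke, 2010). A square-root loss like that in Table 1 also appears in efficient replicable estimation (Hopkins et al., 2024).

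**Soft selection from a Poisson process.** The Poisson functional representation selects the earliest point of a Poisson process (Li and El Gamal, 2018). To obtain differential privacy, Liu et al. (2024) instead select a point with probability proportional to $\tau^{-\alpha}$, where $\tau$ is its arrival time. We borrow these weights, which are a truncated form of the Poisson–Dirichlet weights (Pitman and Yor, 1997). We retain the whole weighted list and apply the construction recursively, as in divide-and-conquer particle methods (Lindsten et al., 2017). The cancellation of normalising constants that we use is familiar from the cascades of Ruelle (1987). Our decoder is related to sequential decoding (Jelinek, 1969) and to the incremental hashing of Braverman and Rao (2011).

## 3 Poisson Cascade Coding

### 3.1 Algorithm definition

**Overview.** For each dyadic block of positions, a party builds a list of possible contents by thinning the pairs of entries from the lists of the two halves. Thinning to a single entry would lead to the same square-root loss as bitwise coupling. Thinning softly multiplies the divergence only by $\alpha$ at each scale.

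The encoder draws its sample from the list of the largest block. Every sub-block of the sample then lies in a short list too. The decoder identifies these sub-blocks from hashes, and feedback locates the places where the models differ.

**Parameters.** By padding, assume $n=2^K\ge2$. Fix $\eta\in(0,1/2]$ and $\delta\in(0,1)$, and put
$$
L=\log\frac n{\eta\delta},\qquad \alpha=(1+\eta)^{1/K},\qquad a=\Big\lceil\frac{72KL}{\eta}\Big\rceil,
$$
$$
h=8a,\qquad \Lambda=h\Big\lceil\frac{K(K+3)}{\eta}\Big\rceil,\qquad M=2^{(K+2)\Lambda}.
$$
Note that $1+\eta/(2K)\le\alpha\le3/2$.

The decoder first replaces $P(\cdot\mid u)$ by $(1-1/n)P(\cdot\mid u)+1/(2n)$. This increases the divergence by at most $-n\log(1-1/n)\le2$. From now on we therefore assume that all conditionals of $P$ are at least $1/(2n)$.

**Sampling step.** A *block* is a dyadic subinterval $J$ of $[n]=\{1,\dots,n\}$. Its height is $k(J)=\log|J|$, and its left and right halves are $J'$ and $J''$.

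A *candidate* for a block of length one is a bit. A candidate for a longer block is a triple $c=(c',c'',i)$, where $c'$ and $c''$ are candidates for the halves and $i$ is a positive integer. It *spells* the string $\bar c=\bar c'\bar c''$, and a bit spells itself.

For each $(J,c',c'')$, the shared randomness contains an independent unit-rate Poisson process on $(0,\infty)$. We write $T(J,c)$ for its $i$-th point when $c=(c',c'',i)$.

**Definition 2 (Poisson cascade).** Let $R$ be a model, $J$ a block and $u$ a string of length $\min J-1$. The *list* $R_{J,u}$ is the following distribution on candidates. If $|J|=1$, it is $R(\cdot\mid u)$. Otherwise, set
$$
\mu(c',c'')=R_{J',u}(c')\,R_{J'',u\bar c'}(c''),\qquad \tau(c)=\frac{T(J,c)}{\mu(c',c'')}.
$$
Keep the $M$ candidates with the smallest *arrival times* $\tau(c)$. Give each the probability $\tau(c)^{-\alpha}/Z$, where $Z$ is the normalising constant.

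The encoder privately draws $c\sim Q_{[n],\emptyset}$ and sets $Y=\bar c$.

**Transmission step.** The decoder holds a prefix $\hat y$. Both parties maintain a stack of consecutive blocks $J_1,\dots,J_r$, ordered from left to right, that covers the remaining positions.

The right endpoint $e_i$ of $J_i$ has a *credit* $b_i$, which is the number of hash bits of $Y_{\le e_i}$ sent so far. Each hash bit is an inner product modulo 2 with a fresh shared uniform vector.

For strings $z_1,\dots,z_j$ on $J_1,\dots,J_j$, define the scores
$$
s_i=-\log P_{J_i,\;\hat y z_1\cdots z_{i-1}}\big(\{c:\bar c=z_i\}\big).
$$
The tuple $(z_1,\dots,z_j)$ *passes* if $\hat y z_1\cdots z_j$ matches all hash bits at $e_1,\dots,e_j$ and
$$
\sum_{l=i}^{j}(b_l-s_l)\ge h\qquad\text{for every }1\le i\le j. \tag{1}
$$

**Algorithm 1 (transmission).** Start with $\hat y$ empty, $J_1=[n]$ and $b_1=0$. Repeat the following round until the stack is empty, then output $\hat Y=\hat y$.

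1. If $b_1<\Lambda$, the encoder sends $h$ more hash bits for $e_1$. Otherwise, both parties replace $J_1$ by its halves. The new endpoint has credit $0$, and the old one keeps its credit. If a block of length one would have to be split, they abort.
2. The decoder searches for a passing tuple with the smallest $j$. If it finds one, it appends the tuple to $\hat y$, deletes $J_1,\dots,J_j$ and searches again. It stops when no tuple passes.
3. The decoder reports how many blocks it deleted.

Hash bits that do not suffice to decode a block are kept and used later. This is what makes a leading constant near $1$ possible.

### 3.2 Theoretical results

**Correctness, codelength and runtime.** The next three theorems hold for all models $Q$ and $P$, with absolute implied constants. We prove them in Appendices A–C.

**Theorem 1 (Correctness of PCC).** *The sample $Y$ has law exactly $Q$, and $\mathbb P(\hat Y\ne Y)\le2^{-10L}\le\delta$.*

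**Theorem 2 (PCC codelength).** *The expected codelength, including feedback, is at most*
$$
(1+7\eta)\,D_{\mathrm{KL}}[Q\|P]+\mathcal O(L^3/\eta).
$$

**Theorem 3 (PCC runtime).** *Each party takes at most $2^{\mathcal O(L^6/\eta^2)}$ steps.*

Rescaling $\eta$ gives the last row of Table 1. The choice $\eta=1/\log n$ gives $(1+o(1))D_{\mathrm{KL}}[Q\|P]+\mathcal O(\log^4n)$ bits, still in quasi-polynomial time. The sample is fixed before any communication, so the same $Y$ can be delivered to several decoders, each at the rate set by its own model.

**Side information and multiple rounds.** The first corollary shows that the leading term is optimal. The second makes the compression theorem of Braverman and Rao (2011) algorithmic.

**Corollary 1.** *Let $Y-X-V$ be a Markov chain with $Y\in\{0,1\}^n$. Suppose the encoder has the model $P_{Y|X}$ and the decoder has $P_{Y|V}$. Then PCC uses at most $(1+7\eta)\mathbb I[X;Y\mid V]+\mathcal O(L^3/\eta)$ expected bits. Every protocol satisfying Definition 1 uses at least $\mathbb I[X;Y\mid V]-\delta n-1$.*

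**Corollary 2.** *Consider a two-party protocol with $r\le n$ messages of $n$ bits each. Let $I$ be its internal information cost, the total information that the transcript gives each party about the other's input. Suppose each party has a model for every message, given its own input and the earlier messages. Then the protocol can be simulated with error $r\delta$, using $(1+7\eta)I+\mathcal O(rL^3/\eta)$ expected bits and $2^{\mathcal O(L^6/\eta^2)}$ steps.*

**Feedback is necessary.** The next result shows that Step 3 cannot be removed.

**Theorem 4 (One-way lower bound).** *Let $k\ge8$ divide $n$. Consider a protocol in which only the encoder speaks and the decoder makes at most $2^{k/2}-1$ oracle calls. Suppose it meets Definition 1 with $\delta\le1/4$ whenever $D_{\mathrm{KL}}[Q\|P]\le k$. Then its expected codelength is at least $n/4$ on some such pair.*

For $k$ of order $\log^7n$, PCC makes fewer oracle calls than this and uses $\mathcal O(\log^7 n)$ bits. On the instances in the proof, a one-way hash of $k+\mathcal O(1)$ bits would suffice with unlimited oracle calls, so the obstruction is computational. Theorem 4 and the corollaries are proved in Appendix D.

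## 4 Conclusion and future work

**Summary.** Next-bit probabilities suffice for multivariate REC at a first-order optimal rate in quasi-polynomial time, even when no party knows both distributions. Feedback is necessary for this.

**Limitations and further work.** PCC is a theoretical algorithm. Its runtime is not polynomial, and we have not optimised the exponent. Its redundancy contains the term $7\eta D_{\mathrm{KL}}[Q\|P]$, so it falls short of the logarithmic redundancy required by Flamich et al. (2023). We do not settle whether logarithmic redundancy is attainable in polynomial time, even with a shared proposal. It also remains open whether a superpolynomial number of oracle calls is necessary for the rate in Theorem 2.

## A Properties of the Poisson cascade

**Proof outline.** Lemma 1 describes one thinning operation, and Lemma 2 derives the joint law of the lists and the sample. We then assign a cost to each block of the sample. Lemma 3 bounds the expected cost of the whole sample. Lemma 4 shows that costs are nearly additive and that cheap blocks appear in the decoder's lists.

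### A.1 The law of the sample

Let $W_J$ denote all Poisson processes attached to $J$ and its sub-blocks.

**Lemma 1 (One thinning).** *Fix $R$, $u$ and a block $J$ with $|J|\ge2$, and condition on $W_{J'}$ and $W_{J''}$. The ordered arrival times $\Gamma_1<\Gamma_2<\cdots$ form a unit-rate Poisson process. In particular, the law of $Z=\sum_{j\le M}\Gamma_j^{-\alpha}$ does not depend on $R$, $u$ or the conditioning. Moreover,*
$$
\mathbb E\sum_iR_{J,u}(c',c'',i)=\mu(c',c''), \tag{2}
$$
*and for all $x\ge0$,*
$$
\mathbb P(|\log Z|>x)\le\tfrac{5K}{\eta}2^{-x/3},\qquad \mathbb P(\Gamma_M<M/2)\le 4/M, \tag{3}
$$
$$
\mathbb E\sum_cR_{J,u}(c)\,\mathbf 1\{R_{J,u}(c)<2^{-x}\}\le\tfrac{5K}{\eta}2^{-x\eta/(6K)}. \tag{4}
$$

*Proof.* The arrivals of the pair $(c',c'')$ form a Poisson process of rate $\mu(c',c'')$, and these rates sum to one. By superposition, the merged process has unit rate, and the pairs attached to its points are i.i.d. from $\mu$ and independent of the times. The weights depend only on the times and sum to one, which gives (2).

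For $\beta>1$, let $V_\beta=\sum_{j\ge1}(\Gamma_1/\Gamma_j)^\beta$. Conditioning on $\Gamma_1$ gives
$$
\mathbb EV_\beta=1+\mathbb E\int_{\Gamma_1}^\infty(\Gamma_1/t)^\beta\,dt=\frac\beta{\beta-1}.
$$
We have $\Gamma_1^{-\alpha}\le Z\le\Gamma_1^{-\alpha}V_\alpha$ and $\mathbb EV_\alpha\le3K/\eta$. Therefore
$$
\mathbb P(Z<2^{-x})\le\exp(-2^{x/\alpha})\le2^{-x/2},
$$
$$
\mathbb P(Z>2^x)\le\mathbb P(\Gamma_1<2^{-x/3})+\mathbb P(V_\alpha>2^{x/2})\le2^{-x/3}+\tfrac{3K}\eta2^{-x/2}.
$$
These imply the first bound in (3). The second is Chebyshev's inequality.

For (4), let $\beta=(1+\alpha)/2$ and $\rho=\beta/\alpha<1$. The $j$-th weight is at most $(\Gamma_1/\Gamma_j)^\alpha$, so the left side of (4) is at most $2^{-x(1-\rho)}\mathbb EV_\beta$. Finally, $1-\rho\ge\eta/(6K)$ and $\mathbb EV_\beta=(\alpha+1)/(\alpha-1)\le5K/\eta$. ∎

The candidate drawn by the encoder contains a candidate $c_J$ for every block $J$. Write $U_J=Y_{<\min J}$.

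**Lemma 2 (Law of the sample).** *Given $U_J=u$, the processes $W_J$ have their original law. Given also $W_J$, the candidate $c_J$ has law $Q_{J,u}$. In particular, $Y\sim Q$.*

*Proof.* We use induction from the root, where the claim is the definition of the sampler. Suppose it holds for $J$. Sum over the index $i$ and integrate out the processes attached to $J$ itself. By (2), given $U_J=u$, the tuple $(W_{J'},c_{J'},W_{J''},c_{J''})$ has law
$$
\mathbb P(dW_{J'})\,Q_{J',u}(c')\;\mathbb P(dW_{J''})\,Q_{J'',u\bar c'}(c'').
$$
Marginalising the last two variables proves the claim for $J'$. Conditioning on the first two proves it for $J''$, because $U_{J''}=u\bar c'$. For $J=\{t\}$, the claim says that $Y_t$ has law $Q(\cdot\mid Y_{<t})$ given $Y_{<t}$. ∎

### A.2 The cost of a block

For $|J|\ge2$, let $Z_J^Q$ and $Z_J^P$ be the normalising constants of $Q_{J,U_J}$ and $P_{J,U_J}$, and let $T_J=T(J,c_J)$. The encoder's weights $q_J=Q_{J,U_J}(c_J)$ satisfy
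$$
q_J=\frac{(q_{J'}q_{J''}/T_J)^\alpha}{Z_J^Q}. \tag{5}
$$
Define $p_{\{t\}}=P(Y_t\mid Y_{<t})$, and for longer blocks define
$$
p_J=\frac{(p_{J'}p_{J''}/T_J)^\alpha}{Z_J^P}. \tag{6}
$$
This definition applies whether or not $c_J$ belongs to the decoder's list. Put $\ell_J=-\log p_J$, and call $\sigma_J=\alpha^{K-k(J)}\ell_J$ the *cost* of $J$.

Let $G$ be the event that:

- $q_J\ge2^{-a}$ for every block;
- $|\log Z_J^Q|\le a$ and $|\log Z_J^P|\le a$ whenever $|J|\ge2$;
- the $M$-th arrival time in the construction of $P_{J,U_J}$ is at least $M/2$ whenever $|J|\ge2$.

**Lemma 3 (Expected cost).** *We have $\mathbb P(G^c)=\mathcal O(2^{-10L})$ and*
$$
\mathbb E[\sigma_{[n]}\mathbf 1_G]\le(1+\eta)D_{\mathrm{KL}}[Q\|P]+a+\mathcal O(1).
$$

*Proof.* By Lemma 2, the bounds (3) and (4) apply at the context $U_J$. For a block of length one, $\mathbb P(q_J<2^{-a})\le2^{1-a}$. A union bound over fewer than $2n$ blocks gives
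$$
\mathbb P(G^c)\le\frac{30nK}\eta2^{-12L}+\frac{4n}M=\mathcal O(2^{-10L}).
$$

Dividing (5) by (6) cancels $T_J$. Unrolling the resulting recursion yields
$$
\xi:=\log\frac{q_{[n]}}{p_{[n]}}=\alpha^K\log\frac{Q(Y)}{P(Y)}+\sum_{|J|\ge2}\alpha^{K-k(J)}\big(\log Z_J^P-\log Z_J^Q\big). \tag{7}
$$
By Lemmas 1 and 2, $\log Z_J^P$ and $\log Z_J^Q$ are integrable and have the same law. Hence
$$
\mathbb E\xi=(1+\eta)D_{\mathrm{KL}}[Q\|P].
$$

It remains to restrict this expectation to $G$. By (7), the negative part $\xi^-$ is at most
$$
2\sum_t|\log Q(Y_t\mid Y_{<t})|+2\sum_{|J|\ge2}\big(|\log Z_J^P|+|\log Z_J^Q|\big).
$$
Each summand has second moment $\mathcal O(L^2)$, by (3) in the case of the normalising constants. Cauchy–Schwarz gives $\mathbb E[\xi^-\mathbf 1_{G^c}]=\mathcal O(nL\,2^{-5L})=\mathcal O(1)$. On $G$ we have $\sigma_{[n]}=\xi-\log q_{[n]}\le\xi+a$, and the result follows. ∎

**Lemma 4 (Properties of the costs).** *On $G$, the following hold for every block $J$.*

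1. *If $|J|\ge2$, then $|\sigma_J-\sigma_{J'}-\sigma_{J''}|\le h$.*
2. *The cost $\sigma_J$ is nonnegative.*
3. *If $\sigma_J\le(K+1)\Lambda$, then $-\log P_{J,U_J}(c_J)\le\sigma_J$.*

*Proof.* By (5),
$$
\alpha\log T_J=-\log q_J-\log Z_J^Q+\alpha\log(q_{J'}q_{J''})\in[-4a,2a].
$$
Then (6) gives
$$
|\ell_J-\alpha(\ell_{J'}+\ell_{J''})|=|\alpha\log T_J+\log Z_J^P|\le5a. \tag{8}
$$
Multiplying by $\alpha^{K-k(J)}\le3/2$ proves part 1.

Call $J$ *present* if $P_{J,U_J}(c_J)=p_J$. A present block has $\ell_J\ge0$. We show by induction on the height that every block is present or satisfies
$$
\ell_J\ge\log M-1-a-5a\,k(J). \tag{9}
$$
Since $\Lambda>1+a+5aK$, the right side of (9) exceeds $(K+1)\Lambda$.

Blocks of length one are present. Suppose both halves of $J$ are present. Then the decoder's arrival time for $c_J$ is $\tau=T_J/(p_{J'}p_{J''})$. If $c_J$ is among the first $M$ arrivals, then $J$ is present by (6). Otherwise $\tau>M/2$, and $\ell_J=\alpha\log\tau+\log Z_J^P\ge\log M-1-a$.

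Suppose instead that one half is not present. That half satisfies (9), and the other has nonnegative $\ell$. Thus (8) gives (9) for $J$, completing the induction.

It follows that $0\le\ell_J\le\sigma_J$ for all $J$, and that every block with $\sigma_J\le(K+1)\Lambda$ is present. This proves parts 2 and 3. ∎

## B Correctness and runtime: Theorems 1 and 3

**Bounds valid for every run.** The stack always satisfies $|J_1|\le|J_2|<|J_3|<\cdots$, so it has at most $K+1$ blocks. Each endpoint is created at most once and receives at most $\Lambda$ hash bits. There are therefore at most $n(1+\Lambda/h)$ rounds and at most $n(2+\Lambda/h)$ searches. A report takes $\lceil\log(K+2)\rceil\le2K$ bits, so the codelength never exceeds $3n\Lambda$.

**Proof of Theorem 1.** Exactness is Lemma 2.

Define the *reference run* by letting the decoder consider only tuples that agree with $Y$. Such tuples match all hashes. The reference run is thus determined by $Y$ and the Poisson processes, and is independent of the hash vectors.

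The reference run never aborts. A block of length one has score at most $\log(2n)\le\Lambda-h$, so it is decoded as soon as it is first in the stack with credit $\Lambda$. Hence the reference run outputs $Y$.

The actual run coincides with the reference run unless a wrong tuple passes in one of the reference run's searches. Fix such a search and indices $i\le j$. Consider tuples of length $j$ that satisfy (1) and first differ from $Y$ in $J_i$. Each has a wrong prefix at every one of $e_i,\dots,e_j$, so it matches the hashes with probability
$$
2^{-(b_i+\dots+b_j)}\le2^{-h}\,2^{-(s_i+\dots+s_j)}.
$$
The lists are probability distributions, so $2^{-(s_i+\dots+s_j)}$ sums to at most one over these tuples. A union bound over searches and indices bounds the probability that the runs differ by
$$
(K+1)^2\,n(2+\Lambda/h)\,2^{-h}\le2^{8L-h}\le2^{-10L}.\qquad∎
$$

**Proof of Theorem 3.** A list of height $k$ needs one list for the left half and at most $M$ lists for the right half. It then needs the first $M$ arrivals among at most $M^2$ processes. Since $M\ge n$, its computation time satisfies $t_k\le(M+1)t_{k-1}+M^{\mathcal O(1)}$, and so $t_K=M^{\mathcal O(K)}$.

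A search examines at most $(K+1)M^{K+1}$ tuples with finite scores, and there are $2^{\mathcal O(L)}$ searches. The total time is $M^{\mathcal O(K)}$, where $\log M=\mathcal O(L^5/\eta^2)$. ∎

## C Codelength: Theorem 2

We analyse the reference run on the event $G$. For the current stack, define the *surpluses*
$$
S_0=0,\qquad S_j=\sum_{l\le j}(b_l-\sigma_{J_l}).
$$

**Lemma 5 (Surpluses stay small).** *At the start of every round, $S_j\le(K+1)h$ for all $j$. After Step 1, $S_j\le(K+2)h$ for all $j$.*

*Proof.* Initially $S_1=-\sigma_{[n]}\le0$. Every later round starts after a search in which no tuple passed.

Suppose some surplus exceeded $(K+1)h$ during that search. The running maximum of $S_0,S_1,\dots$ starts at zero and has at most $K+1$ increments, so one increment exceeds $h$. Thus there is a $j$ with $S_j>h+S_{i-1}$ for all $i\le j$, that is,
$$
\sum_{l=i}^j(b_l-\sigma_{J_l})>h\qquad\text{for all }1\le i\le j.
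$$
Costs are nonnegative and the total credit is at most $(K+1)\Lambda$. Hence $\sigma_{J_l}\le(K+1)\Lambda$ for each $l\le j$. By Lemma 4(3), the true tuple has $s_l\le\sigma_{J_l}$. It therefore satisfies (1) and passes, a contradiction.

In Step 1, sending hash bits raises each surplus by $h$. A split creates a new first surplus that is nonpositive, and raises the others by at most $h$ by Lemma 4(1). ∎

**Proof of Theorem 2.** Let $B$ be the total number of hash bits and $m$ the number of splits. The blocks deleted during the run form a partition of $[n]$ into $m+1$ blocks. By Lemma 4(1), their costs sum to at most $\sigma_{[n]}+mh$.

The blocks deleted in one round form an initial segment of the stack as it stood after Step 1. By Lemma 5, their total credit exceeds their total cost by at most $(K+2)h$. At most $m+1$ rounds delete anything, and every endpoint is eventually deleted. Therefore
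$$
B\le\sigma_{[n]}+(m+1)(K+3)h. \tag{10}
$$

A split occurs only when the first endpoint has credit $\Lambda$, and it halves the block ending there. Each endpoint thus causes at most $K$ splits, so $m\le KB/\Lambda$. The choice of $\Lambda$ gives $m(K+3)h\le\eta B$, and (10) becomes
$$
B\le\frac{\sigma_{[n]}+(K+3)h}{1-\eta}.
$$

There are $B/h+m\le2B/h$ rounds, so the feedback takes at most $4KB/h\le\eta B$ bits. The codelength is consequently at most $(1+\eta)B$.

The probability that $G$ fails or that the actual run differs from the reference run is $\mathcal O(2^{-10L})$. This event contributes $\mathcal O(n\Lambda2^{-10L})=\mathcal O(1)$ expected bits. By Lemma 3, the expected codelength is at most
$$
\frac{(1+\eta)^2}{1-\eta}D_{\mathrm{KL}}[Q\|P]+\mathcal O(Kh).
$$
The coefficient is at most $1+7\eta$ for $\eta\le1/2$, and $Kh=\mathcal O(L^3/\eta)$. The error term also absorbs the cost of smoothing $P$. ∎

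## D The lower bound and the corollaries

Throughout, $W$ denotes the shared randomness together with any private coins of the decoder. Transcripts are prefix-free given $W$, so their expected length is at least their conditional entropy.

**Proof of Theorem 4.** Draw $y$ uniformly from $\{0,1\}^n$ and cut it into segments $y^1,\dots,y^{n/k}$ of length $k$. Let $Q$ be the point mass at $y$. The encoder's message $C$ is generated without access to $P$.

For each $j$, define a model $P_j$ as follows. On a prefix of $y$ whose next position lies outside segment $j$, it predicts the next bit of $y$ with certainty. On every other string it returns a fair bit. Then $D_{\mathrm{KL}}[Q\|P_j]=k$.

Let $P_j^0$ agree with $P_j$ on strings shorter than $jk$ and return a fair bit on all others. This model depends only on $y^{<j}$. It can differ from $P_j$ only on strings that begin with $y^{\le j}$.

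Run the decoder on $C$ with the model $P_j^0$. Let $\mathcal L$ contain the $j$-th segment of its output and of each of its queries of length at least $jk$. Then $|\mathcal L|\le2^{k/2}$, and $\mathcal L$ is determined by $(C,W,y^{<j})$.

If $y^j\notin\mathcal L$, the run with $P_j$ is identical and its output is wrong. Hence $\mathbb P(y^j\in\mathcal L)\ge3/4$. Conditioning on the indicator of this event gives
$$
\mathbb H[y^j\mid C,W,y^{<j}]\le1+\frac34\cdot\frac k2+\frac14\,k\le\frac{3k}4,
$$
where the last step uses $k\ge8$. By the chain rule,
$$
\mathbb E|C|\ge\mathbb I[y;C\mid W]\ge\frac nk\cdot\frac k4=\frac n4.
$$
Some fixed $y$ attains at least this average. ∎

**Proof of Corollary 1.** The Markov property gives $\mathbb E\,D_{\mathrm{KL}}[P_{Y|X}\|P_{Y|V}]=\mathbb I[X;Y\mid V]$, so the upper bound follows from Theorem 2. For any protocol with transcript $\Pi$, data processing and Fano's inequality give
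$$
\mathbb I[X;Y\mid V]\le\mathbb I[X;\Pi\mid V,W]+\mathbb H[Y\mid\hat Y]\le\mathbb E|\Pi|+1+\delta n.\qquad∎
$$

**Proof of Corollary 2.** Apply PCC to each message in turn with fresh shared randomness, taking the sender's model as $Q$ and the receiver's as $P$. By the chain rule, the expected divergences under the original protocol sum to $I$.

Restricted to the event that no error has yet occurred, the law of the inputs and simulated messages is dominated by their law in the original protocol. Theorem 2 therefore bounds the expected cost up to and including the first erroneous message by $(1+7\eta)I+\mathcal O(rL^3/\eta)$.

An error occurs with probability at most $r2^{-10L}\le r\delta$ and is followed by at most $3rn\Lambda$ bits. This adds $\mathcal O(1)$ to the expectation. The runtime follows from Theorem 3 and $r\le n$. ∎
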